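\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\one{\mathbf{1}}
\def\D{\mathsf{D}}
\def\K{\mathsf{K}}
\def\sfT{\mathsf{T}}
\def\sfS{\mathsf{S}}
\def\sfL{\mathsf{L}}
\def\sfG{\mathsf{G}}
\def\sfH{\mathsf{H}}
\def\B{\mathcal{B}}
\def\GGamma{\mathit{\Gamma}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Loc}{loc}

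\title[Homological spectra via gluing]{Homological spectra and the local-to-global principle via gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We determine which topological spaces are homological spectra of rigid tensor triangulated categories: they are the spaces whose Kolmogorov quotient is spectral. We also determine which spaces occur for categories whose localising tensor ideals are classified by homological support: the only further condition is that the constructible topology on the quotient has Cantor--Bendixson rank. The categories are constructed by gluing, over an arbitrary field. As applications we show that homological stratification does not imply stratification, even when the Balmer spectrum is a point, and that stratification does not descend, even along fully faithful functors.
\end{abstract}

\maketitle

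\tableofcontents

\section{Introduction}

Since Neeman's work on commutative noetherian rings \cite{Nee}, the standard way to classify localising subcategories has been to cut a category into pieces indexed by the points of a space. One shows that the pieces generate, which is the local-to-global principle of Benson, Iyengar, and Krause \cite{BIK}, and that each piece is minimal. Two questions underlie this method. Which space should one use? And what does the existence of such a classification say about that space? They are the subject of this article.

Let $\sfT$ be a rigidly-compactly generated tensor triangulated category. The usual choice of space is Balmer's spectrum $\Spc\sfT^c$ \cite{BaSpec}, with the pieces cut out by the idempotents of Balmer and Favi \cite{BF}. If the resulting support classifies the localising tensor ideals then $\sfT$ is called \emph{stratified} \cite{BHS}. Stevenson \cite{Ste17} proved the local-to-global principle for spectra which carry the constructible topology and have Cantor--Bendixson rank. This was extended by W.~Sanders \cite{San} and Zou \cite{Zou}, and Balchin, G\'omez, and Stevenson \cite{BGS} have characterised the commutative rings for which the principle holds.

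The other choice is Balmer's homological spectrum $\Spc^h\sfT^c$ \cite{BaNil,BaBig}, where the pieces come from residue fields. If homological support classifies the localising tensor ideals then $\sfT$ is called \emph{homologically stratified} \cite{BHSZ}. There is a comparison map
\[
\phi\colon \Spc^h\sfT^c\longrightarrow\Spc\sfT^c,
\]
which is the Kolmogorov quotient \cite{BHSh}. Barthel, Heard, B.~Sanders, and Zou \cite{BHSZ} proved that, when all points of $\Spc\sfT^c$ are visible, $\sfT$ is stratified if and only if it is homologically stratified and $\phi$ is bijective. They also showed that homological stratification descends in great generality, and deduced a descent theorem for stratification under the hypothesis that $\phi$ is bijective.

The assertion that $\phi$ is always bijective, known as the Nerves of Steel conjecture, was recently disproved by Barthel, Hyslop, and Ramzi \cite{BHR}, and Coulembier \cite{Cou} has given a second counterexample. As far as we know it has remained open which maps $\phi$ can occur, whether $\phi$ must be bijective for a homologically stratified category, and so whether stratification descends.

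We answer these questions. Our main result, Theorem~\ref{thm_main}, is that \emph{every} surjection from a set onto a spectral space $Y$ is the comparison map of some $\sfT$, linear over any prescribed field. Moreover, $\sfT$ can be chosen to be homologically stratified if and only if the constructible topology on $Y$ has Cantor--Bendixson rank. This is the analogue for homological spectra of Hochster's theorem \cite{Hoc}. It shows that the condition in Stevenson's theorem is exactly what the homological local-to-global principle demands of the two spectra.

In particular there is a category with exactly four localising tensor ideals, classified by the subsets of a two point homological spectrum, whose Balmer spectrum is a point. It has no non-trivial smashing ideals. So the refinements of the Balmer--Favi support which use more general idempotent triangles, as in \cite{BS}, cannot see this classification either. In Theorem~\ref{thm_descent} we embed each of our homologically stratified categories fully faithfully in a stratified one. It follows that the bijectivity hypothesis in the descent theorem of \cite{BHSZ} cannot be removed.

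The construction is a gluing. Filtered objects model a specialisation from one point to another, and we glue copies of them along a directed graph. Going around a cycle forces points to coincide in the Balmer spectrum. To keep them apart in the homological spectrum we twist the gluing, using an object which properly contains a copy of itself. The Delannoy category of Harman, Snowden, and Snyder \cite{HSS} supplies one over every field. The idea of looking for failures of the Nerves of Steel conjecture among tensor categories of superexponential growth comes from \cite{BHR,Cou}; see also \cite{Hys}.

\section{Preliminaries}

Here we fix notation and state the results from the literature on which we rely. They concern spectral spaces, homological support, and one particular semisimple tensor category.

\subsection{Spectral spaces}

Let $Y$ be a spectral space. We write $Y^{\mathrm{con}}$ for $Y$ with the constructible topology, which is profinite. A subset is \emph{Thomason closed} if it is closed with quasi-compact complement, and \emph{Thomason} if it is a union of such subsets. The Thomason closed subsets are the specialisation closed subsets which are clopen in $Y^{\mathrm{con}}$, and the Thomason subsets are those which are open in $Y^{\mathrm{con}}$; see \cite[Chapter~1]{DST}.

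A space \emph{has Cantor--Bendixson rank} if each non-empty subset has a point which is isolated in that subset. This property passes to subspaces and finite products.

\begin{lem}\label{lem_top}
Let $\theta\colon X\to Y$ be a surjection from a set onto a spectral space. There is a profinite topology on $X$ for which $\theta\colon X\to Y^{\mathrm{con}}$ is continuous, and which has Cantor--Bendixson rank if $Y^{\mathrm{con}}$ does.
\end{lem}
\begin{proof}
Choose a section of $\theta$ and use it to write $X=Y\sqcup X'$. For a finite subset $F\subseteq X'$ consider the profinite space $Y^{\mathrm{con}}\sqcup F$. If $F\subseteq F'$, then applying $\theta$ to the points of $F'\setminus F$ gives a continuous retraction $Y^{\mathrm{con}}\sqcup F'\to Y^{\mathrm{con}}\sqcup F$. The inverse limit of these spaces has underlying set $X$, and its projection to the term $F=\varnothing$ is $\theta$. In the limit the points of $X'$ are isolated and their complement is homeomorphic to $Y^{\mathrm{con}}$. The last claim follows.
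\end{proof}

\subsection{Tensor triangular geometry}

Throughout, $\sfT$ is a rigidly-compactly generated tensor triangulated category and $\Loc^\otimes(S)$ is the localising tensor ideal generated by $S$. A \emph{geometric functor} is an exact, symmetric monoidal, coproduct preserving functor $f$ between such categories. It has a lax monoidal right adjoint $f_*$, which preserves coproducts and satisfies the projection formula $M\otimes f_*N\cong f_*(fM\otimes N)$ \cite{BDS}. As $f_*N$ is a module over the ring $f_*\one$, it is a summand of $f_*\one\otimes f_*N$. Hence
\begin{equation}\label{eq_module}
f_*N\in\Loc^\otimes(f_*\one)\quad\text{for every }N.
\end{equation}

A Thomason subset $V\subseteq\Spc\sfT^c$ determines an idempotent triangle $\GGamma_V\one\to\one\to L_V\one$ \cite{BF}. A point $y$ is \emph{visible} if $\{y\}=V\setminus V'$ for Thomason subsets $V$ and $V'$, and then one sets $\GGamma_y\one=\GGamma_V\one\otimes L_{V'}\one$. We say $\sfT$ is \emph{stratified} if all points are visible and the support $M\mapsto\{y\mid\GGamma_y\one\otimes M\neq0\}$ induces a bijection from the localising tensor ideals to the subsets of $\Spc\sfT^c$.

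A \emph{module} is an additive functor from $(\sfT^c)^{\mathrm{op}}$ to abelian groups. The modules form a Grothendieck category with a tensor product, and the restricted Yoneda functor $M\mapsto h_M$ is homological, monoidal, and coproduct preserving. The points of $\Spc^h\sfT^c$ are the maximal proper Serre tensor ideals $\B$ of finitely presented modules. The comparison map is $\phi(\B)=\{c\mid h_c\in\B\}$, and $\Spc^h\sfT^c$ carries the topology pulled back along $\phi$.

A \emph{weak ring} is an object $A$ with a map $\eta\colon\one\to A$ such that $A\otimes\eta$ is a split monomorphism. To each $\B$ there is associated a weak ring $E_\B$, and the \emph{homological support} of $M\in\sfT$ is
\[
\Supp^h M=\{\B\mid\hom(M,E_\B)\neq0\}.
\]
The objects with homological support in a given subset form a localising tensor ideal. We say $\sfT$ is \emph{homologically stratified} if $\Supp^h$ induces a bijection from the localising tensor ideals to the subsets of $\Spc^h\sfT^c$. This implies the \emph{homological local-to-global principle}, namely that
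\[
\Loc^\otimes(M)=\Loc^\otimes(M\otimes E_\B\mid\B\in\Supp^hM)\quad\text{for all }M\in\sfT.
\]

The following facts are proved in \cite{BKS}, \cite{BaNil}, and \cite[Section~4]{BaBig}.

\begin{prop}\label{prop_facts}
With the above notation:
\begin{itemize}
\item[(1)] $\phi$ is surjective, and $\Supp^hc=\phi^{-1}(\supp c)$ for $c\in\sfT^c$;
\item[(2)] $\Supp^h(M\otimes N)=\Supp^hM\cap\Supp^hN$ for all $M,N\in\sfT$;
\item[(3)] if $A$ is a non-zero weak ring then $\Supp^hA$ is non-empty and equals $\{\B\mid A\otimes E_\B\neq0\}$;
\item[(4)] $\Supp^hE_\B=\{\B\}$;
\item[(5)] every module $h_M$ is flat, and $\B$ consists of the finitely presented modules killed by tensoring with $h_{E_\B}$.
\end{itemize}
\end{prop}

\subsection{Semisimple tensor categories}

Fix a field $k$. In order to glue categories we need enhancements. By a \emph{rigid category} we will mean a small idempotent complete $k$-linear stable symmetric monoidal $\infty$-category in which every object is dualisable. Functors between rigid categories are $k$-linear, exact, and symmetric monoidal.

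For a rigid category $\K$ we write $\widehat{\K}$ for the homotopy category of its Ind-completion. This is rigidly-compactly generated, and its compact objects form the homotopy category of $\K$. A functor of rigid categories extends to a geometric functor, which we denote by the same symbol. Pullbacks of rigid categories are computed on the underlying $\infty$-categories, since dualisability in a limit can be checked in the factors.

By a \emph{semisimple tensor category} we mean a $k$-linear rigid symmetric monoidal abelian category $\mathcal{C}$ in which the unit is simple and every object is a finite sum of simple objects. Then $\D^b(\mathcal{C})$ is a rigid category, and we write $\D(\mathcal{C})$ for the associated big category. Every object of $\D(\mathcal{C})$ is a coproduct of shifts of simple objects, and every non-zero map to $\one$ is a split epimorphism. In particular $\one$ is a summand of $S\otimes S^\vee$ for each simple $S$. It follows that a tensor product of non-zero objects is non-zero, and that geometric functors between such categories are conservative.

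\begin{prop}\label{prop_twist}
There are semisimple tensor categories $\mathcal{G}$ and $\mathcal{H}$ over $k$, tensor functors $\rho_0,\rho_1\colon\mathcal{G}\to\mathcal{H}$, and objects $N\in\mathcal{G}$ and $W\in\mathcal{H}$ such that
\begin{equation}\label{eq_twist}
\rho_1N\cong\rho_0N\oplus\one\oplus W.
\end{equation}
\end{prop}
\begin{proof}
We quote the following from \cite{HS,HSS}. Let $G$ be the group of order preserving bijections of $\mathbb{R}$. Over any field the Delannoy category $\mathcal{G}=\underline{\mathrm{Rep}}(G)$ and the category $\mathcal{H}=\underline{\mathrm{Rep}}(G\times G)$ are semisimple tensor categories. Each finitary set with an action of the relevant group has an associated Schwartz space $\mathcal{C}(-)$. This construction takes disjoint unions to sums and a point to the unit. Restriction along the first projection $G\times G\to G$ gives a tensor functor $\rho_0$. The stabiliser of $0$ in $G$ is identified with $G\times G$ by its action on the two half-lines, and restriction to it gives a tensor functor $\rho_1$.

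Take $N=\mathcal{C}(\mathbb{R})$. Then $\rho_0N\cong\mathcal{C}(\mathbb{R}_{<0})$, and the decomposition $\mathbb{R}=\mathbb{R}_{<0}\sqcup\{0\}\sqcup\mathbb{R}_{>0}$ gives \eqref{eq_twist} with $W=\mathcal{C}(\mathbb{R}_{>0})$.
\end{proof}

\begin{rem}
Nothing else about these categories will be used. In characteristic zero one can instead take for $\mathcal{G}$ Deligne's category $\underline{\mathrm{Rep}}(GL_{1/2})$, which is semisimple and free on a dualisable object $N$ of dimension $1/2$ \cite[Section~10]{Del}. One lets $\mathcal{H}$ be its tensor product with super vector spaces, and sets $\rho_0N=N$ and $\rho_1N=N\oplus k^{1|1}$.
\end{rem}

\section{Residue functors and the general criterion}

This section gives a criterion for computing the homological spectrum and the localising tensor ideals from a family of functors to semisimple categories. We then show that its main hypothesis is preserved by gluing.

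\begin{defn}
A family of geometric functors $(f_i\colon\sfT\to\sfS_i)$ is \emph{conservative} if $f_iM=0$ for all $i$ implies $M=0$. It is \emph{generating} if $\one\in\Loc^\otimes(f_{i*}\one\mid i)$.

A \emph{residue functor} is a geometric functor $\sfT\to\D(\mathcal{C})$ with $\mathcal{C}$ a semisimple tensor category. A family of residue functors is \emph{separated} if for any two distinct indices there is a map $c\to\one$ in $\sfT^c$ killed by exactly one of the two corresponding functors.
\end{defn}

Generating families are called weakly descendable in \cite{BHSZ}. They are conservative by the projection formula. The next theorem is a variation on results of \cite{BaNil} and \cite{BHSZ}; we include the short proof.

\begin{thm}\label{thm_criterion}
Let $(\omega_x)_{x\in X}$ be a conservative and separated family of residue functors on $\sfT$. There is a bijection $X\cong\Spc^h\sfT^c$ under which
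\[
\Supp^hM=\{x\in X\mid\omega_xM\neq0\}\quad\text{for all }M\in\sfT.
\]
If the family is generating then $\sfT$ is homologically stratified.
\end{thm}
\begin{proof}
Set $\kappa_x=\omega_{x*}\one$. This is a ring, and it is non-zero as $\Hom(\one,\kappa_x)\cong\Hom(\one,\one)$, the latter computed in the target of $\omega_x$. We first claim that
\begin{equation}\label{eq_dichotomy}
M\otimes\kappa_x=0\ \text{ if }\omega_xM=0,\qquad
\kappa_x\in\Loc^\otimes(M)\ \text{ if }\omega_xM\neq0.
\end{equation}
The first statement is the projection formula. If $\omega_xM\neq0$ then it has a shifted simple summand $S$, so $\one$ is a summand of $\omega_xM\otimes S^\vee$. Hence $\kappa_x$ is a summand of $M\otimes\omega_{x*}S^\vee$, which proves the second.

By Proposition~\ref{prop_facts}(3) there is a point $\B_x$ with $\kappa_x\otimes E_{\B_x}\neq0$. Then $\kappa_x\in\Loc^\otimes(E_{\B_x})$ by \eqref{eq_dichotomy}, and so $\Supp^h\kappa_x=\{\B_x\}$. Combining \eqref{eq_dichotomy} with Proposition~\ref{prop_facts}(2) now shows that $\B_x\in\Supp^hM$ if and only if $\omega_xM\neq0$.

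Given any $\B$, there is an $x$ with $\omega_xE_\B\neq0$, and then $\B_x\in\Supp^hE_\B=\{\B\}$. So $x\mapsto\B_x$ is surjective. Suppose next that $f\colon c\to\one$ satisfies $\omega_xf\neq0$ and $\omega_yf=0$. Then $f\otimes\kappa_y=0$, while $\omega_xf$ is a split epimorphism. Thus $\omega_x\kappa_y=0$, that is, $\B_x\neq\B_y$. So $x\mapsto\B_x$ is injective.

Finally, suppose the family is generating. Tensoring with $M$ shows that $M\in\Loc^\otimes(M\otimes\kappa_x\mid x\in X)$. By \eqref{eq_dichotomy} we get
\[
\Loc^\otimes(M)=\Loc^\otimes(\kappa_x\mid\omega_xM\neq0).
\]
Hence a localising tensor ideal is determined by its homological support. Every subset $U\subseteq X$ occurs, as the support of $\Loc^\otimes(\kappa_x\mid x\in U)$.
\end{proof}

\begin{lem}\label{lem_compose}
Let $(f_i\colon\sfT\to\sfS_i)_i$ be a family of geometric functors, and for each $i$ let $(g_{ij})_j$ be a family of geometric functors on $\sfS_i$. If all these families are generating then so is $(g_{ij}f_i)_{i,j}$. If $(g_{ij}f_i)_{i,j}$ is generating then so is $(f_i)_i$. Both statements also hold for conservative families.
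\end{lem}
\begin{proof}
The conservative case is clear, and the second statement follows from \eqref{eq_module}. For the first, let $\sfL$ be the localising tensor ideal generated by the objects $(g_{ij}f_i)_*\one$. The objects of $\sfS_i$ which $f_{i*}$ sends into $\sfL$ form a localising subcategory. By \eqref{eq_module} it contains $g_{ij*}\one\otimes M\cong g_{ij*}g_{ij}M$ for all $j$ and $M$. It is therefore all of $\sfS_i$. So $f_{i*}\one\in\sfL$ for all $i$, and hence $\one\in\sfL$.
\end{proof}

\begin{lem}\label{lem_pullback}
Let $\K=\K_1\times_{\K_0}\K_2$ be a pullback of rigid categories. The projections $p\colon\widehat{\K}\to\widehat{\K}_1$ and $q\colon\widehat{\K}\to\widehat{\K}_2$ form a generating family.
\end{lem}
\begin{proof}
Let $r$ be the functor to $\widehat{\K}_0$. In the Ind-completion of $\K$ the units of adjunction give a commutative square with vertices $\one$, $p_*\one$, $q_*\one$, and $r_*\one$. Mapping spectra in $\K$ are pullbacks of those in the factors, so this square becomes cartesian on mapping in any object of $\K$. It is therefore cartesian, and we get a triangle
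\[
\one\longrightarrow p_*\one\oplus q_*\one\longrightarrow r_*\one\longrightarrow\Sigma\one.
\]
Since $r$ factors through $p$, we have $r_*\one\in\Loc^\otimes(p_*\one)$ by \eqref{eq_module}.
\end{proof}

\section{Categories generated by their residue fields}

We next prove that the homological local-to-global principle restricts the topology of the spectrum. The strategy is to find an injective object orthogonal to all the residue fields. It was used by Stevenson for absolutely flat rings \cite{Ste14}; for the role of isolated points over general commutative rings see \cite{BGS}.

For a compact object $d$, let $\epsilon_d\colon d^\vee\otimes d\to\one$ be the evaluation and let $\xi_d\colon F_d\to\one$ be the fibre of the coevaluation $\one\to d\otimes d^\vee$.

\begin{lem}\label{lem_vanish}
If $\phi(\B)\notin\supp d$ then $\epsilon_d\otimes E_\B=0$. If $\phi(\B)\in\supp d$ then $\xi_d\otimes E_\B$ induces the zero map of modules.
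\end{lem}
\begin{proof}
We have $d\otimes E_\B\cong\hom(d^\vee,E_\B)$ and $\supp d^\vee=\supp d$. So $d\otimes E_\B\neq0$ if and only if $\phi(\B)\in\supp d$, which gives the first statement.

Suppose $d\otimes E_\B\neq0$. By Proposition~\ref{prop_facts}(5), the finitely presented modules killed by $h_{d\otimes E_\B}$ form a proper Serre tensor ideal containing $\B$. By maximality this ideal is $\B$. The triangle identities give $\xi_d\otimes d=0$, so the image of $h_{\xi_d}$ lies in $\B$. It is thus killed by $h_{E_\B}$.
\end{proof}

\begin{thm}\label{thm_obstruction}
If $\sfT$ satisfies the homological local-to-global principle then $(\Spc\sfT^c)^{\mathrm{con}}$ has Cantor--Bendixson rank.
\end{thm}
\begin{proof}
Let $S$ be a non-empty subset of $\Spc\sfT^c$. We look for a point of $S$ which is isolated in the constructible topology.

Associate to $\epsilon_d$ the set $\supp d$, and to $\xi_d$ its complement. Call a map $\sigma\colon b\to\one$ \emph{large} if it is a finite tensor product of maps of these two kinds, such that the intersection $C$ of the associated sets meets $S$. The identity of $\one$ is large, being the empty product. Large maps are non-zero. Indeed, after localising $\sfT^c$ at a prime in $C$, the factors $\xi_d$ become invertible, and the product of the factors $\epsilon_d$ becomes the evaluation map of a non-zero object.

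By Zorn's lemma there is a submodule $J\subsetneq h_\one$ which is maximal among those containing no large map. Let $I$ be an injective hull of $h_\one/J$. The functor $M\mapsto\Hom(h_M,I)$ is cohomological, takes coproducts to products, and is non-zero on $\one$. By hypothesis the objects $E_\B\otimes c$, with $c$ compact, generate $\sfT$ as a localising subcategory. So there is a non-zero map $h_{E_\B\otimes c}\to I$ for some $\B$ and $c$. Its image meets $h_\one/J$. Hence there is a map $f\colon a\to\one$ in $\sfT^c$, not in $J$, whose class modulo $J$ is the image of some $m\colon a\to E_\B\otimes c$.

Let $e\colon a'\to\one$ be any map in $\sfT^c$ such that $e\otimes E_\B$ induces the zero map of modules. Then
\[
m\circ(e\otimes a)=(e\otimes E_\B\otimes c)\circ(a'\otimes m)=0,
\]
and so $e\otimes f=f\circ(e\otimes a)$ lies in $J$. By maximality of $J$ there is a large map of the form $\sigma=fg+j\colon b\to\one$, with $g\colon b\to a$ and $j\in J(b)$. For every $e$ as above we get
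\begin{equation}\label{eq_inJ}
e\otimes\sigma=(e\otimes f)\circ(a'\otimes g)+j\circ(e\otimes b)\in J(a'\otimes b).
\end{equation}

Let $C$ be the constructible set witnessing that $\sigma$ is large. Suppose $C\cap S$ contains a point $y\neq\phi(\B)$. Choose a compact $d$ whose support contains exactly one of $y$ and $\phi(\B)$. Put $e=\epsilon_d$ if $y\in\supp d$, and $e=\xi_d$ otherwise. Then $e\otimes\sigma$ is large, as its associated set contains $y$. But it lies in $J$ by Lemma~\ref{lem_vanish} and \eqref{eq_inJ}, a contradiction. Thus $C\cap S=\{\phi(\B)\}$, and this point is isolated in $S$.
\end{proof}

\section{Categories with prescribed spectra}

We now show that there are no other restrictions. We describe two building blocks, glue them, and check the hypotheses of Theorem~\ref{thm_criterion}.

Let $\K$ be a rigid category. For a profinite space $X=\lim X_i$, with the $X_i$ finite, we write $\K^X$ for the filtered colimit of the products $\K^{X_i}$. Its objects are the locally constant families of objects of $\K$. Equivalently, it is the base change of $\K$ to the ring $C(X,k)$ of locally constant functions. A continuous map $s\colon Z\to X$ induces $s^*\colon\K^X\to\K^Z$. In particular each point gives a functor $\ev_x\colon\K^X\to\K$.

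The second building block is the rigid category $\Fil(\K)$ of finitely filtered objects; see \cite[Section~3]{Lur}. Its objects are the diagrams $(M_n)_{n\in\mathbb{Z}}$ in $\K$ such that $M_n=0$ for $n\ll0$ and $M_n\to M_{n+1}$ is invertible for $n\gg0$. The tensor product is Day convolution. Its Ind-completion consists of all $\mathbb{Z}$-indexed diagrams in the Ind-completion of $\K$. There are symmetric monoidal functors
\[
u,\gr\colon\Fil(\K)\longrightarrow\K,\qquad uM=\operatorname{colim}M_n,\qquad\gr M=\bigoplus_n\cone(M_{n-1}\to M_n),
\]
which we regard as the generic and the special fibre. There is also a fully faithful functor $\iota\colon\K\to\Fil(\K)$ with $u\iota\cong\gr\iota\cong\mathrm{id}$. It sends $c$ to the diagram which is $c$ in degrees $n\geq0$ and zero below.

Let $L$ be the invertible object which is $\one$ in degrees $n\geq1$ and zero below. Let $\pi\colon L\to\one$ be the canonical map, and let $\beta\colon Q\to\one$ be the fibre of the dual map $\one\to L^{-1}$. Put $P=\one\oplus\Sigma^{-1}\one$. Then
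\begin{equation}\label{eq_fibres}
uL\cong\gr L\cong\one,\qquad uQ=0,\qquad\gr Q\cong P.
\end{equation}
Moreover $u\pi$ is invertible and $\gr\pi=0$, while $u\beta=0$ and $\gr\beta$ is a split epimorphism.

\begin{lem}\label{lem_blocks}
The functors $u$ and $\gr$ form a generating family on $\widehat{\Fil(\K)}$. The family $(\ev_x)_{x\in X}$ on $\widehat{\K^X}$ is conservative, and it is generating if $X$ has Cantor--Bendixson rank.
\end{lem}
\begin{proof}
We have $u_*\one\cong\operatorname{hocolim}_nL^{-n}$ and $\gr_*\one\cong\bigoplus_nL^n\otimes\cone(\pi)$. The cone of $\one\to u_*\one$ is the homotopy colimit of the cones of $\one\to L^{-n}$. So it lies in $\Loc^\otimes(\cone\pi)$, and the first statement follows.

The ring $R=C(X,k)$ is absolutely flat with spectrum $X$. For $c\in\K$, viewed as a constant family, and $M\in\widehat{\K^X}$, the group $\Hom(c,\ev_xM)$ is the stalk at $x$ of the $R$-module $\Hom(c,M)$. The constant families generate, so the $\ev_x$ are conservative. If $X$ has Cantor--Bendixson rank, then the residue fields $k(x)$ generate $\D(R)$ by Stevenson's theorem \cite[Sections~5 and~6]{Ste17}. The geometric functor $\D(R)\to\widehat{\K^X}$ sends $k(x)$ to $\ev_{x*}\one$, which gives the last claim.
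\end{proof}

For the rest of the section, $\theta\colon X\to Y$ is a surjection from a set onto a spectral space. We give $X$ the profinite topology of Lemma~\ref{lem_top} and put
\[
Z=\{(x,x')\in X\times X\mid\theta(x)\text{ specialises to }\theta(x')\}.
\]
This is closed in $X\times X$: it is cut out by the clopen conditions $\theta(x)\in V\Rightarrow\theta(x')\in V$, for $V$ Thomason closed. So $Z$ is profinite, and it has Cantor--Bendixson rank if $Y^{\mathrm{con}}$ does. We view $Z$ as the space of edges of a directed graph, with source and target maps $s,t\colon Z\to X$ the two projections. Any two points in the same fibre of $\theta$ are joined by edges in both directions.

Say $U\subseteq X$ is \emph{stable} if $s(z)\in U$ implies $t(z)\in U$. The stable subsets are the preimages of the specialisation closed subsets of $Y$. The map $X\to Y^{\mathrm{con}}$ is a quotient map, being a continuous surjection of profinite spaces. Hence the stable clopen subsets are the preimages of the Thomason closed subsets, and the stable open subsets are the preimages of the Thomason subsets.

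\begin{defn}\label{defn_glue}
Choose data as in Proposition~\ref{prop_twist}, and put $\sfG=\D^b(\mathcal{G})$ and $\sfH=\D^b(\mathcal{H})$. We define $\K_\theta$ by the pullback of rigid categories
\[
\xymatrix@C=5em{
\K_\theta\ar[r]^-q\ar[d]_p&\Fil(\sfH^Z)\ar[d]^{(u,\,\gr)}\\
\sfG^X\ar[r]_-{(\rho_0s^*,\,\rho_1t^*)}&\sfH^Z\times\sfH^Z
}
\]
and set $\sfT_\theta=\widehat{\K}_\theta$. For $x\in X$ we let $\omega_x=\ev_xp\colon\sfT_\theta\to\D(\mathcal{G})$.
\end{defn}

Thus an object of $\K_\theta$ consists of $v\in\sfG^X$ and $e\in\Fil(\sfH^Z)$ together with isomorphisms $ue\cong\rho_0s^*v$ and $\gr e\cong\rho_1t^*v$. For $z\in Z$, write $q_z$ for the composite of $q$ with the functor $\Fil(\sfH^Z)\to\Fil(\sfH)$ induced by $\ev_z$. By construction
\begin{equation}\label{eq_edge}
uq_z\cong\rho_0\,\omega_{s(z)}\qquad\text{and}\qquad\gr q_z\cong\rho_1\,\omega_{t(z)}.
\end{equation}
For $M\in\sfT_\theta$ we put $\Supp M=\{x\in X\mid\omega_xM\neq0\}$.

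\begin{lem}\label{lem_gen}
The family $(\omega_x)_{x\in X}$ is conservative. It is generating if $Y^{\mathrm{con}}$ has Cantor--Bendixson rank.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem_compose}, \ref{lem_pullback}, and~\ref{lem_blocks}, both claims hold for the larger family consisting of the functors $\omega_x$, $uq_z$, and $\gr q_z$. By \eqref{eq_edge} each of these factors through some $\omega_x$. So the second part of Lemma~\ref{lem_compose} applies.
\end{proof}

\begin{lem}\label{lem_supports}
The subsets $\Supp c$, for $c\in\K_\theta$, are precisely the stable clopen subsets of $X$.
\end{lem}
\begin{proof}
The set $\Supp c$ is clopen because $pc$ is locally constant. If $\omega_{t(z)}c=0$ then $\gr q_zc=0$. A finitely filtered object with zero associated graded is zero, so $\rho_0\omega_{s(z)}c\cong uq_zc=0$. As $\rho_0$ is conservative, $\omega_{s(z)}c=0$. Thus $\Supp c$ is stable.

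Conversely let $U$ be stable and clopen. Let $v$ be $P$ on $U$ and zero elsewhere. We have clopen subsets $s^{-1}U\subseteq t^{-1}U$ of $Z$. Let $e$ be $\iota P$ on $s^{-1}U$, let it be $Q$ on $t^{-1}U\setminus s^{-1}U$, and let it be zero elsewhere. By \eqref{eq_fibres} there are isomorphisms $ue\cong\rho_0s^*v$ and $\gr e\cong\rho_1t^*v$. These define an object of $\K_\theta$ with support $U$.
\end{proof}

So compact objects cannot tell apart two points in a fibre of $\theta$. The next lemma shows that morphisms can. It is the only place where \eqref{eq_twist} is used.

\begin{lem}\label{lem_separate}
For each clopen subset $U\subseteq X$ there is a map $f\colon c\to\one$ in $\K_\theta$ such that $\omega_xf\neq0$ if and only if $x\in U$. In particular $(\omega_x)_{x\in X}$ is separated.
\end{lem}
\begin{proof}
Let $v\in\sfG^X$ be the constant family $\one\oplus(P\otimes N)$. Let $a\colon v\to\one$ be the first projection on $U$, and zero elsewhere.

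Partition $Z$ into four clopen pieces, according to whether $s(z)$ and $t(z)$ lie in $U$. On each piece let $e$ be the constant family
\[
e=L'\oplus\iota(P\otimes\rho_0N)\oplus Q\oplus(Q\otimes\iota W),
\]
and let $b\colon e\to\one$ be the map which is zero except as indicated in the following table.
\[
\begin{array}{c|c|c|l}
s(z)\in U&t(z)\in U&L'&b\\\hline
\text{yes}&\text{yes}&\one&\text{the identity on }L'\\
\text{yes}&\text{no}&L&\pi\text{ on }L'\\
\text{no}&\text{yes}&\one&\beta\text{ on the third summand}\\
\text{no}&\text{no}&\one&0
\end{array}
\]
By \eqref{eq_fibres} and \eqref{eq_twist} we have, on every piece,
\begin{align*}
ue&\cong\one\oplus(P\otimes\rho_0N)\cong\rho_0s^*v,\\
\gr e&\cong\one\oplus\bigl(P\otimes(\rho_0N\oplus\one\oplus W)\bigr)\cong\rho_1t^*v.
\end{align*}
The table shows that $ub$ is non-zero exactly where $s(z)\in U$, that is, where $\rho_0s^*a$ is non-zero. Likewise $\gr b$ is non-zero exactly where $\rho_1t^*a$ is.

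Now consider two maps to $\one$ in $\D^b(\mathcal{H})$ with isomorphic sources. If both are zero they are isomorphic over $\one$. The same holds if both are non-zero: they are then split epimorphisms, and their kernels are isomorphic by counting simple summands. Applying this on each of the four pieces, we can choose the two displayed isomorphisms so that they carry $ub$ to $\rho_0s^*a$ and $\gr b$ to $\rho_1t^*a$, up to homotopy.

These isomorphisms make $(v,e)$ an object $c$ of $\K_\theta$. A morphism in a pullback consists of morphisms in the two factors and a homotopy between their images. So $a$, $b$, and a choice of the two homotopies define a map $f\colon c\to\one$ with $pf=a$.
\end{proof}

\begin{rem}
The total dimension of a finite complex of vector spaces can only go up under specialisation, so it is constant around a cycle of edges. But a map which becomes non-zero only at the special fibre, as $\beta$ does, forces the dimension to jump. This is why we cannot take $\mathcal{G}$ and $\mathcal{H}$ to be vector spaces. The isomorphism \eqref{eq_twist} absorbs the jump.
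\end{rem}

\begin{lem}\label{lem_smashing}
Let $\GGamma\to\one\xrightarrow{\eta}\Lambda$ be the idempotent triangle of a smashing ideal of $\sfT_\theta$. Then $\Supp\GGamma$ is open and stable.
\end{lem}
\begin{proof}
Since $\GGamma\otimes\Lambda=0$, exactly one of $\omega_x\GGamma$ and $\omega_x\Lambda$ is non-zero for each $x$. So $\Supp\GGamma$ is the set of points where $\omega_x\eta=0$. This is the set where the element $p\eta$ of the $C(X,k)$-module $\Hom(\one,p\Lambda)$ has zero germ, and hence it is open.

Suppose $s(z)\in\Supp\GGamma$ and $t(z)\notin\Supp\GGamma$. By \eqref{eq_edge} we have $\gr q_z\GGamma=0$, so all transition maps in the diagram $q_z\GGamma$ are invertible. The filtered unit vanishes in negative degrees. Hence the map $uq_z\GGamma\to\one$ is zero. But this map is invertible, since $\omega_{s(z)}\Lambda=0$. This is a contradiction.
\end{proof}

We can now prove the main result.

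\begin{thm}\label{thm_main}
Let $k$ be a field and let $\theta\colon X\to Y$ be a surjection from a set onto a spectral space. There are a bijection and a homeomorphism making the square
\[
\xymatrix{
X\ar[r]^-\sim\ar[d]_\theta&\Spc^h\sfT_\theta^c\ar[d]^\phi\\
Y\ar[r]^-\sim&\Spc\sfT_\theta^c
}
\]
commute. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $Y^{\mathrm{con}}$ has Cantor--Bendixson rank;
\item[(2)] $\sfT_\theta$ is homologically stratified;
\item[(3)] $Y\cong\Spc\sfT^c$ for some $\sfT$ satisfying the homological local-to-global principle.
\end{itemize}
When these hold, the localising tensor ideals of $\sfT_\theta$ correspond to the subsets of $X$, and every smashing ideal of $\sfT_\theta$ is generated by compact objects.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem_gen} and~\ref{lem_separate} we may apply Theorem~\ref{thm_criterion}. It identifies $X$ with the set $\Spc^h\sfT_\theta^c$, and $\Supp$ with $\Supp^h$. By Lemma~\ref{lem_supports} the sets $\phi^{-1}(\supp c)$ are exactly the preimages under $\theta$ of the Thomason closed subsets of $Y$. So $\phi$ and $\theta$ are surjections onto $T_0$ spaces which induce the same topology on $X$. Both are therefore the Kolmogorov quotient for this topology, and we obtain the square.

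Condition (1) implies (2) by Lemma~\ref{lem_gen} and Theorem~\ref{thm_criterion}. It is clear that (2) implies (3), and (3) implies (1) by Theorem~\ref{thm_obstruction}.

Assume these conditions hold, and consider a smashing ideal $\Loc^\otimes(\GGamma)$. By Lemma~\ref{lem_smashing} its support is $\theta^{-1}V$ for a Thomason subset $V$. The compact objects supported in $V$ generate a localising tensor ideal with the same support. By (2) the two ideals coincide.
\end{proof}

\begin{cor}\label{cor_hochster}
A topological space is the homological spectrum of a rigid tensor triangulated category if and only if its Kolmogorov quotient $Y$ is spectral. It is the homological spectrum of the compact objects in a homologically stratified category if and only if, in addition, $Y^{\mathrm{con}}$ has Cantor--Bendixson rank.
\end{cor}
\begin{proof}
The conditions are necessary because the Kolmogorov quotient of the homological spectrum is the Balmer spectrum, and by Theorem~\ref{thm_obstruction}. Conversely, any space carries the topology pulled back from its Kolmogorov quotient. So we can apply the theorem to the quotient map.
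\end{proof}

\begin{ex}\label{ex_two}
Let $Y$ be a point and let $X$ be any set with at least two elements. The localising tensor ideals of $\sfT_\theta$ form the power set of $X$, so $\sfT_\theta$ is homologically stratified but not stratified. Every non-zero compact object generates $\sfT_\theta^c$ as a thick tensor ideal, and the only smashing ideals are $0$ and $\sfT_\theta$. The local-to-global principle for the Balmer--Favi support holds trivially, but that support records only whether an object is zero. For $|X|=2$ this is the category with four localising tensor ideals mentioned in the introduction.
\end{ex}

\section{An application to descent}

Let $(f_i\colon\sfT\to\sfS_i)$ be a generating family with each $\sfS_i$ stratified. It is proved in \cite{BHSZ} that $\sfT$ is then stratified, provided all points of $\Spc\sfT^c$ are visible and the comparison map of $\sfT$ is bijective. The most favourable case is that of a single fully faithful functor $f$, for then $f_*\one\cong\one$. We show that even there the hypothesis on the comparison map is needed.

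\begin{thm}\label{thm_descent}
Let $\theta\colon X\to Y$ be a surjection onto a spectral space such that $Y^{\mathrm{con}}$ has Cantor--Bendixson rank. There is a fully faithful geometric functor $\sfT_\theta\to\sfS$, where $\sfS$ is stratified and $\Spc\sfS^c$ has underlying set $X\times\{0,1\}$.

In particular, over any field there is a fully faithful geometric functor $\sfT\to\sfS$ such that $\Spc\sfT^c$ is a point, $\Spc\sfS^c$ has four points, and $\sfS$ is stratified but $\sfT$ is not.
\end{thm}
\begin{proof}
We break the cycles in the graph by stretching each vertex into an edge. Let $\K'$ be the pullback
\[
\xymatrix@C=6.5em{
\K'\ar[r]\ar[d]_{p'}&\Fil(\sfH^Z)\ar[d]^{(u,\,\gr)}\\
\Fil(\sfG^X)\ar[r]_-{(\rho_0s^*u,\,\rho_1t^*\gr)}&\sfH^Z\times\sfH^Z
}
\]
and put $\sfS=\widehat{\K'}$. Composing the bottom functor with $\iota\colon\sfG^X\to\Fil(\sfG^X)$ gives the bottom functor of Definition~\ref{defn_glue}. So we obtain a functor $\K_\theta\to\K'$ which is a base change of $\iota$. It is therefore fully faithful, and so is its extension $\sfT_\theta\to\sfS$.

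Define residue functors on $\sfS$ by $\omega_{(x,0)}=\ev_xup'$ and $\omega_{(x,1)}=\ev_x\gr p'$. The generic and special fibres at an edge $z$ factor through $\omega_{(s(z),0)}$ and $\omega_{(t(z),1)}$ respectively. So Lemmas~\ref{lem_compose}, \ref{lem_pullback}, and~\ref{lem_blocks} show, as in Lemma~\ref{lem_gen}, that this family is generating.

For a clopen subset $U\subseteq X$ we use \eqref{eq_fibres} to define two objects $(v,e)$ of $\K'$. For the first, $v$ is $Q$ on $U$ and $e$ is $Q$ on $t^{-1}U$, and both are zero elsewhere. For the second, $v$ is $\iota P$ on $U$ and $e$ is $\iota P$ on $s^{-1}U$, and both are $Q$ elsewhere. The sets of points at which these objects are non-zero are, respectively,
\begin{equation}\label{eq_sets}
U\times\{1\}\qquad\text{and}\qquad(U\times\{0\})\cup(X\times\{1\}).
\end{equation}
These sets separate the points of $X\times\{0,1\}$. The evaluation maps of these objects thus show that the family is separated. By Theorem~\ref{thm_criterion}, $\sfS$ is homologically stratified with homological spectrum $X\times\{0,1\}$. Since supports of compact objects separate its points, the comparison map is bijective.

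Fix $x\in X$. Taking unions of the sets \eqref{eq_sets} over all $U$ not containing $x$, we see that $(X\setminus\{x\})\times\{1\}$ and the complement of $(x,0)$ are Thomason. So is $X\times\{1\}$. Hence every point of $\Spc\sfS^c$ is visible.

It remains to compare the two supports. Let $V$ be Thomason. If $y\notin V$ then $\omega_y$ kills the compact objects supported in $V$, and so it kills $\GGamma_V\one$. If $y\in V$ then $\omega_yc\neq0$ for some compact $c$ supported in $V$, and $c\otimes L_V\one=0$ forces $\omega_yL_V\one=0$. It follows that $\omega_{y'}\GGamma_y\one$ is $\one$ for $y'=y$ and zero otherwise. By conservativity, $\GGamma_y\one\otimes M\neq0$ if and only if $\omega_yM\neq0$. So the Balmer--Favi support agrees with the homological support, and $\sfS$ is stratified.

For the last statement take $Y$ to be a point and $|X|=2$, as in Example~\ref{ex_two}.
\end{proof}

\end{document}
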